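\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{\textbf{A}\hspace{-3pt}}

\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sig}{\sigma_\pi(f)}
\newcommand{\Aref}[1]{\textbf{A}\ref{#1}}

\title{A short proof of Rosenthal's inequality for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durmus, Moulines, Naumov, Samsonov and Sheshukova proved a Rosenthal inequality for uniformly geometrically ergodic Markov chains, with the asymptotic variance in the leading term and a remainder that is explicit in the mixing time. We give an elementary proof that has smaller constants and uses no martingale inequality, spectral theory or regeneration. To bound the $p$-th moment, we cut the sum into about $p$ blocks and control each block by its first moment, using one stopping time. The same lemmas apply to $V$-uniformly ergodic chains and to stationary chains that contract in a Wasserstein semi-metric.
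\end{abstract}

\section{Introduction}
\label{sec:intro}
For a sum of independent centered random variables, Rosenthal's inequality bounds the $\mathrm{L}^p$ norm, up to a universal constant, by $\sqrt p$ times the standard deviation plus $p$ times the $\mathrm{L}^p$ norm of the largest summand \cite{Ros,Pin}. This paper concerns its analogue for
\[
S_n=\sum_{k=0}^{n-1}\{f(Z_k)-\pi(f)\},
\]
where $(Z_k)_{k\ge0}$ is a Markov chain with kernel $\Q$ and invariant distribution $\pi$. Write $\|\cdot\|_{p,\xi}$ for the $\mathrm{L}^p$ norm when $Z_0$ has law $\xi$, and $\sigma^2_\pi(f)$ for the asymptotic variance. Suppose that $\Q$ is uniformly geometrically ergodic with mixing time $\tau$. The main theorem of Durmus, Moulines, Naumov, Samsonov and Sheshukova \cite[Theorem~1]{DMNSS} states that, for bounded $f$, any $p\ge2$ and any $\xi$,
\begin{equation}
\label{eq:source}
\begin{split}
\|S_n\|_{p,\pi}&\le C_0\sqrt{pn}\,\sig+\bigl(C_1n^{1/4}\tau^{3/4}+C_2\tau\bigr)\,p\log_2(2p)\,\|f\|_\infty,\\
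\|S_n\|_{p,\xi}&\le\|S_n\|_{p,\pi}+C_2\,\tau p\log_2(2p)\,\|f\|_\infty .
\end{split}
\end{equation}
The constants are explicit and positive, with $C_0=60\sqrt2\,\e$ and $C_2>10^6$. Peng, Xin and Zhang \cite{PXZ} have since removed the term in $n^{1/4}$ and the logarithm. Both proofs rely on the martingale Rosenthal inequality with optimal growth in $p$, and both need a further concentration argument for the quadratic variation.

We prove \eqref{eq:source}, in the sharper form, without either ingredient. The bound on the $p$-th moment is deduced from the Markov property and the first-moment estimate
\begin{equation}
\label{eq:first}
\sup_z\E_z|S_{m+1}|\le\sqrt m\,\sig+8\tau\|f\|_\infty,\qquad m\ge0 .
\end{equation}
The deduction is a John--Nirenberg argument applied on blocks. This technique comes from stochastic analysis \cite{SV,Gei,FHL,Le}, and in the present setting it takes only a few lines, which we give in full.

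Section~\ref{sec:main} states the results, and Section~\ref{sec:lit} compares the argument with earlier work. The whole proof of \eqref{eq:source} is in Sections~\ref{sec:lemmas} and~\ref{sec:proofUGE}. Sections~\ref{sec:proofV} and~\ref{sec:proofW} extend it to the other two ergodicity conditions of \cite{DMNSS}. Appendix~\ref{sec:constants} compares the constants.

\medskip
\noindent\textbf{Notation and definitions.}
The state space $(\Zs,\mathcal Z)$ is an arbitrary measurable space. We use the canonical chain, with shift $\theta$ and filtration $\mathcal F_k=\sigma(Z_0,\dots,Z_k)$. Its law and expectation are $\PP_\xi,\E_\xi$, or $\PP_z,\E_z$ when $\xi=\delta_z$. Throughout, $f:\Zs\to\R^d$ is measurable and $\pi$-integrable, $|\cdot|$ is the Euclidean norm, $\bar f=f-\pi(f)$, and $S_0=0$. We set
\begin{equation}
\label{eq:var}
\sigma_\pi^2(f)=\pi(|\bar f|^2)+2\sum_{k\ge1}\pi\bigl(\langle\bar f,\Q^k\bar f\rangle\bigr),
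\end{equation}
which is the trace of the asymptotic covariance matrix. For a signed measure $\mu$ with total variation measure $|\mu|$, and a function $V\ge1$, we put $\|\mu\|_{\rm TV}=|\mu|(\Zs)$, $\|\mu\|_V=|\mu|(V)$ and $\|f\|_V=\sup|f|/V$.

\section{Main results}
\label{sec:main}
\subsection{Uniformly geometrically ergodic Markov kernels}
The hypothesis behind \eqref{eq:source} is the following.
\begin{assumption}
\label{ass:UGE}
For some integer $\tau\ge1$, we have $\|\delta_z\Q^k-\pi\|_{\rm TV}\le2\cdot4^{-\lfloor k/\tau\rfloor}$ for all $z\in\Zs$ and $k\ge0$.
\end{assumption}

\begin{theorem}
\label{th:UGE}
Assume \Aref{ass:UGE} and let $f:\Zs\to\R^d$ be bounded. For all real $p\ge2$, all $n\ge1$ and every initial distribution $\xi$,
\begin{align}
\|S_n\|_{p,\xi}&\le34\sqrt{pn}\,\sig+272\,p\tau\|f\|_\infty,\label{eq:UGE1}\\
\|S_n\|_{p,\xi}&\le\|S_n\|_{p,\pi}+\tfrac83\,p\tau\|f\|_\infty.\label{eq:UGE2}
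\end{align}
\end{theorem}
The proof is in Section~\ref{sec:proofUGE}. Since $34<C_0$ and $272<C_2$, Theorem~\ref{th:UGE} implies both lines of \eqref{eq:source}, as well as their vector-valued version \cite[Theorem~2]{DMNSS}. Markov's inequality with $p=\log(1/\delta)$ turns \eqref{eq:UGE1} into a Bernstein bound.

\begin{corollary}
In the setting of Theorem~\ref{th:UGE}, let $0<\delta\le\e^{-2}$. With $\PP_\xi$-probability at least $1-\delta$,
\[
|S_n|\le93\sqrt{n\log(1/\delta)}\,\sig+740\,\tau\|f\|_\infty\log(1/\delta).
\]
\end{corollary}

\subsection{$V$-uniformly geometrically ergodic Markov kernels}
For unbounded $f$, fix a measurable function $V:\Zs\to[\e,\infty)$ with $\pi(V)<\infty$.
\begin{assumption}
\label{ass:V}
For some integer $\tau\ge1$ and some $\varkappa\ge1$, and for all $z,z'\in\Zs$ and $k\ge0$,
\[
\|\delta_z\Q^k-\delta_{z'}\Q^k\|_V\le\varkappa\,4^{-\lfloor k/\tau\rfloor}\{V(z)+V(z')\}.
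\]
\end{assumption}

\begin{theorem}
\label{th:V}
Assume \Aref{ass:V}. Let $p\ge2$, $q\ge2p$ and $\|f\|_{V^{1/q}}<\infty$. For all $n\ge1$ and every $\xi$,
\begin{align}
\|S_n\|_{p,\pi}&\le34\sqrt{pn}\,\sig+272\,pq\tau\,\{(n+1)\varkappa\pi(V)\}^{1/q}\|f\|_{V^{1/q}},\label{eq:V1}\\
\|S_n\|_{p,\xi}&\le\|S_n\|_{p,\pi}+\tfrac32\,p\tau\varkappa^{1/p}\{\xi(V)+\pi(V)\}^{1/p}\|f\|_{V^{1/p}}.\label{eq:V2}
\end{align}
\end{theorem}
The proof is in Section~\ref{sec:proofV}. The choices $q=2p\log n$ and $q=2p$ give \cite[Theorems~3 and~4]{DMNSS}; see Appendix~\ref{sec:constants}.

\subsection{Markov kernels contracting in a Wasserstein semi-metric}
Keep $V$ as above, and let $\cost:\Zs^2\to[0,1]$ be measurable and symmetric. Set
\[
\cost_a(z,z')=\cost^{1/2}(z,z')\Bigl(\frac{V(z)+V(z')}{2}\Bigr)^{a}.
\]
Let $\mathbf W_a(\mu,\nu)$ be the infimum of the integral of $\cost_a$ over the couplings of $\mu$ and $\nu$. Let $\Lip_a(h)$ be the least $C$ such that $|h(z)-h(z')|\le C\cost_a(z,z')$ for all $z,z'$.
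\begin{assumption}
\label{ass:W}
For some integer $\tau\ge1$ and some $\varkappa,\varsigma\ge1$, and for all $a\in(0,1/2]$, $z,z'\in\Zs$ and $k\ge0$,
\[
\mathbf W_a(\delta_z\Q^k,\delta_{z'}\Q^k)\le2\varsigma\varkappa^a\,4^{-a\lfloor k/\tau\rfloor}\,\cost_a(z,z').
\]
\end{assumption}
By concavity of $x\mapsto x^a$, this follows from assumptions A3 and A4 of \cite{DMNSS}.

\begin{theorem}
\label{th:W}
Assume \Aref{ass:W}. Let $p\ge2$, $q\ge2p$ and $\Lip_{1/q}(f)<\infty$. For all $n\ge1$,
\[
\|S_n\|_{p,\pi}\le34\sqrt{pn}\,\sig+340\,pq\varsigma\tau\,(n+1)^{1/q}\{\varkappa\pi(V)\}^{2/q}\Lip_{1/q}(f).
\]
\end{theorem}
The proof is in Section~\ref{sec:proofW}. The same two choices of $q$ give the stationary bounds of \cite[Theorems~5 and~6]{DMNSS}. Those two theorems also contain an analogue of \eqref{eq:V2}, obtained by citing a coupling result of \cite{DMNS}. We do not reprove that addendum.

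\section{Literature review}
\label{sec:lit}
\textbf{Martingale proofs.}
In \cite{DMNSS}, the Poisson equation reduces $S_n$ to a martingale, to which the inequality of Pinelis \cite[Theorem~4.1]{Pin} is applied. The quadratic variation is bounded by a recursion with about $\log_2p$ levels, involving dyadic powers of the Poisson solution. Each level uses Pinelis's inequality again, together with a cruder Rosenthal bound that is proved separately. The second line of \eqref{eq:source} uses the existence of a maximal exact coupling.

The closest result is \cite[Theorem~2.3]{PXZ}. For scalar $f$ it contains \eqref{eq:UGE1} and \eqref{eq:UGE2} with unspecified universal constants, so the form of these bounds is not new. It also covers running maxima and the spectral norm of matrix sums, which we do not consider, and the same paper treats $V$-ergodic chains. Its proof shows that $\Q^{2\tau}$ has a spectral gap, applies the Bernstein inequality of \cite{NSW} to conditional variances along this skeleton chain, and concludes with a martingale Rosenthal inequality. In our proof the quadratic variation never appears, and the only martingale fact used is the orthogonality of increments.

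\textbf{Regeneration and spectral methods.}
Bernstein inequalities with the asymptotic variance were obtained by regeneration in \cite{AB,Lem}, with remainders that are not expressed through the mixing time. For reversible chains they were obtained by spectral methods in \cite{Pau}.

\textbf{John--Nirenberg inequalities.}
The principle that bounded mean oscillation implies exponential integrability is due to John and Nirenberg \cite{JN}. Versions for stochastic processes are in Stroock and Varadhan \cite{SV}. Weighted versions are in Geiss \cite{Gei} and in Butkovsky, Dareiotis and Gerencs\'er \cite[Proposition~3.2]{BDG}. Friz, Hocquet and L\^e \cite[Appendix~B]{FHL} and L\^e \cite[Theorem~3.4]{Le} multiply such estimates over a partition, as one does with Khasminskii's lemma. This gives Gaussian tails for continuous processes whose conditional increments are of order $\sqrt{t-s}$. L\^e also notes that the John--Nirenberg inequality applies to additive functionals of Markov processes.

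Lemma~\ref{lem:exp} is a discrete, self-normalized version of that argument. What we add is the observation that, combined with \eqref{eq:first} on blocks of length $n/p$, it yields both terms of Rosenthal's inequality with the right dependence on $p$ and $\tau$. The other two ingredients also have classical origins. Lemma~\ref{lem:init} recasts the idea of maximal coupling \cite{Gri,Gol} as an induction on moments, and Lemma~\ref{lem:var} is the Gordin--Lif\v sic decomposition \cite{GL}.

\section{Proofs}
\subsection{Outline of the proof technique}
By \eqref{eq:first}, a block of at most $\lceil n/p\rceil$ summands has mean size at most $w=\sqrt{n/p}\,\sig+8\tau\|f\|_\infty$, wherever it starts. Restarting the chain when the partial sum first exceeds $5w$ shows that the block has an exponential moment at scale $w$. There are about $p$ blocks, so the $\mathrm{L}^p$ norm of their sum is at most a constant times
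\[
pw=\sqrt{pn}\,\sig+8p\tau\|f\|_\infty .
\]
No cancellation between blocks is needed. In the lemmas we let $w$ depend on the starting point, which leaves the argument unchanged and covers unbounded $f$. For Theorem~\ref{th:UGE}, the functions $w$ and $b$ below are constant.

\subsection{Auxiliary lemmas}
\label{sec:lemmas}
The first two lemmas pass from first moments to $p$-th moments. They use no ergodicity.

\begin{lemma}
\label{lem:exp}
Let $L\ge1$ be an integer, and let $w:\Zs\to(0,\infty)$ be a measurable function such that $\E_z|S_m|\le w(z)$ for all $z\in\Zs$ and $m\le L$. Set $W_n=\max_{0\le k\le n}w(Z_k)$ and $R_n=|S_n|/W_n$. Then
\[
\E_z\bigl[2^{R_n/6}\bigr]\le4^{\lceil n/L\rceil}\qquad\text{for all }z\in\Zs,\ n\ge0 .
\]
\end{lemma}
\begin{proof}
We have $R_0=0$. Also $R_1\le1$, because $|\bar f(z)|=\E_z|S_1|\le w(z)$. The triangle inequality gives
\begin{equation}
\label{eq:subadd}
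R_{k+m}\le R_k+R_m\circ\theta^k .
\end{equation}
In particular $R_{k+1}\le R_k+1$, so $\phi=\sup_{z\in\Zs,\,m\le L}\E_z[2^{R_m/6}]$ is finite.

Fix $z$ and $m\le L$, and let $T=\inf\{k:R_k>5\}$. On $\{T=k\}$ with $k\le m$, the Markov property gives
\[
\E_z\bigl[|S_m|\bigm|\mathcal F_k\bigr]\ge|S_k|-w(Z_k)\ge4W_k\ge4w(z).
\]
Since $\E_z|S_m|\le w(z)$, it follows that $\PP_z(T\le m)\le1/4$. Now $R_m\le5$ on $\{T>m\}$, and $R_k\le6$ on $\{T=k\}$. By \eqref{eq:subadd} and the Markov property,
\[
\E_z\bigl[2^{R_m/6}\bigr]\le2+2\sum_{k=1}^m\E_z\Bigl[\mathbf 1_{\{T=k\}}\,\E_{Z_k}\bigl[2^{R_{m-k}/6}\bigr]\Bigr]\le2+\frac\phi2 .
\]
Taking the supremum gives $\phi\le4$. For general $n$, split the sum into $\lceil n/L\rceil$ blocks of length at most $L$. Then \eqref{eq:subadd} and the Markov property give $\E_z[2^{R_n/6}]\le\phi^{\lceil n/L\rceil}$.
\end{proof}

\begin{lemma}
\label{lem:mom}
Let $s\ge0$, and let $b:\Zs\to(0,\infty)$ be a measurable function such that
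\begin{equation}
\label{eq:hyp}
\E_z|S_{m+1}|\le s\sqrt m+b(z)\qquad\text{for all }z\in\Zs,\ m\ge0 .
\end{equation}
Then, for all $p\ge2$, $n\ge1$ and $\xi$,
\[
\|S_n\|_{p,\xi}\le34\,s\sqrt{pn}+34\,p\,\Bigl\|\max_{0\le k\le n}b(Z_k)\Bigr\|_{2p,\xi}.
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:exp} applies with $L=\lceil n/p\rceil$ and $w=s\sqrt{n/p}+b$. We have $\lceil n/L\rceil\le\lceil p\rceil\le3p/2$, so the inequality $x\le2^x$ gives
\[
\E_\xi\Bigl[\Bigl(\frac{R_n}{12p}\Bigr)^{2p}\Bigr]\le\E_\xi\bigl[2^{R_n/6}\bigr]\le2^{3p}.
\]
Thus $\|R_n\|_{2p,\xi}\le12\cdot2^{3/2}p\le34p$. Finally, $\|S_n\|_{p,\xi}\le\|R_n\|_{2p,\xi}\|W_n\|_{2p,\xi}$ by the Cauchy--Schwarz inequality.
\end{proof}

The next lemma changes the initial distribution. We use it with $r=p$ to prove \eqref{eq:UGE2}, and with $r=1$ to reduce \eqref{eq:hyp} to the stationary case.

\begin{lemma}
\label{lem:init}
For all $r\ge1$, $n\ge1$ and $\xi$,
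\[
\|S_n\|_{r,\xi}\le\|S_n\|_{r,\pi}+2^{1-1/r}\sum_{k=0}^{n-1}\bigl\{|\xi\Q^k-\pi|(|f|^r)\bigr\}^{1/r}.
\]
\end{lemma}
\begin{proof}
Fix $n$ and let $u_j(z)=\E_z\bigl|\sum_{k<j}f(Z_k)-n\pi(f)\bigr|^r$. We show by induction on $j$ that, for all $t\ge0$ and all finite positive measures $\mu,\nu$ of equal mass,
\begin{equation}
\label{eq:ind}
\{t+\mu(u_j)\}^{1/r}\le\{t+\nu(u_j)\}^{1/r}+2^{1-1/r}\sum_{k<j}\bigl\{|\mu\Q^k-\nu\Q^k|(|f|^r)\bigr\}^{1/r}.
\end{equation}
The lemma is the case $j=n$, $t=0$, $\mu=\xi$, $\nu=\pi$. The case $j=0$ holds because $u_0$ is constant.

Let $j\ge1$. We may assume $\nu(u_j)<\infty$. Neither side of \eqref{eq:ind} changes if we subtract $\mu\wedge\nu$ from both measures and add $(\mu\wedge\nu)(u_j)$ to $t$. So we may also assume $\mu+\nu=|\mu-\nu|$. Now remove the summand $f(Z_0)$ by Minkowski's inequality. Since $x\mapsto(t+x^r)^{1/r}$ is increasing and $1$-Lipschitz on $[0,\infty)$, this gives
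\begin{align*}
\{t+\mu(u_j)\}^{1/r}&\le\{t+\mu\Q(u_{j-1})\}^{1/r}+\mu(|f|^r)^{1/r},\\
\{t+\nu\Q(u_{j-1})\}^{1/r}&\le\{t+\nu(u_j)\}^{1/r}+\nu(|f|^r)^{1/r}.
\end{align*}
The induction hypothesis for $\mu\Q$ and $\nu\Q$ joins these two lines and supplies the terms $k\ge1$ of \eqref{eq:ind}. By concavity, $\mu(|f|^r)^{1/r}+\nu(|f|^r)^{1/r}\le2^{1-1/r}\{|\mu-\nu|(|f|^r)\}^{1/r}$, which is the term $k=0$.
\end{proof}

\begin{lemma}
\label{lem:var}
Suppose that $f\in\mathrm L^2(\pi)$ and that $g=\sum_{k\ge0}\Q^k\bar f$ converges in $\mathrm L^2(\pi)$. Then the series \eqref{eq:var} converges, and $\|S_{m+1}\|_{2,\pi}\le\sqrt m\,\sig+2\|g\|_{\mathrm L^2(\pi)}$ for all $m\ge0$.
\end{lemma}
\begin{proof}
Since $\bar f=g-\Q g$, we have, $\PP_\pi$-almost surely,
\[
S_{m+1}=g(Z_0)-\Q g(Z_m)+\sum_{k=1}^m\{g(Z_k)-\Q g(Z_{k-1})\}.
\]
The first two terms each have $\mathrm L^2$ norm at most $\|g\|_{\mathrm L^2(\pi)}$. The other $m$ terms are orthogonal, and each has second moment $\pi(|g|^2-|\Q g|^2)=\pi(\langle\bar f,\bar f+2\Q g\rangle)=\sigma^2_\pi(f)$.
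\end{proof}

\subsection{Proof of Theorem~\ref{th:UGE}}
\label{sec:proofUGE}
By homogeneity, assume $\|f\|_\infty=1$. Concavity of $a\mapsto1-4^{-a}$ gives
\begin{equation}
\label{eq:geom}
\sum_{k\ge0}4^{-a\lfloor k/\tau\rfloor}=\frac{\tau}{1-4^{-a}}\le\frac{4\tau}{3a},\qquad0<a\le1 .
\end{equation}
Under \Aref{ass:UGE} we have $|\xi\Q^k-\pi|(|f|^r)\le2\cdot4^{-\lfloor k/\tau\rfloor}$. Hence Lemma~\ref{lem:init} yields
\[
\|S_n\|_{r,\xi}\le\|S_n\|_{r,\pi}+\tfrac83\,r\tau,\qquad r\ge1,
\]
which proves \eqref{eq:UGE2}. Moreover $\sum_k\|\Q^k\bar f\|_\infty\le8\tau/3$. Taking $r=1$ and $\xi=\delta_z$, and applying Lemma~\ref{lem:var}, we get
\[
\E_z|S_{m+1}|\le\|S_{m+1}\|_{2,\pi}+\tfrac83\tau\le\sqrt m\,\sig+8\tau .
\]
This is \eqref{eq:first}. Lemma~\ref{lem:mom} with $s=\sig$ and $b\equiv8\tau$ gives \eqref{eq:UGE1}.\qed

\subsection{Proof of Theorem~\ref{th:V}}
\label{sec:proofV}
Suppose that \eqref{eq:hyp} holds with $s=\sig$. Since $q\ge2p$ and $\max_kb(Z_k)^q\le\sum_kb(Z_k)^q$, Lemma~\ref{lem:mom} gives
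\begin{equation}
\label{eq:Lq}
\|S_n\|_{p,\pi}\le34\sqrt{pn}\,\sig+34\,p\,(n+1)^{1/q}\|b\|_{\mathrm L^q(\pi)} .
\end{equation}
Here and in the next subsection it therefore suffices to find $b$. We write $U=\{V+\pi(V)\}/2$, so that $\pi(U)=\pi(V)$.

Assume $\|f\|_{V^{1/q}}=1$. Integrating \Aref{ass:V} against $\xi\otimes\pi$ gives
\begin{equation}
\label{eq:Vrate}
\|\xi\Q^k-\pi\|_V\le\varkappa\{\xi(V)+\pi(V)\}\,4^{-\lfloor k/\tau\rfloor}.
\end{equation}
If $\|\mu\|_{\rm TV}\le2$, then $|\mu|(V^{1/q})\le2^{1-1/q}\|\mu\|_V^{1/q}$ by H\"older's inequality. With \eqref{eq:geom} and \eqref{eq:Vrate}, this gives
\[
\sum_{k\ge0}|\Q^k\bar f(z)|\le\sum_{k\ge0}|\delta_z\Q^k-\pi|(|f|)\le G(z):=\tfrac83\,q\tau\{\varkappa U(z)\}^{1/q}.
\]
By Lemma~\ref{lem:init} with $r=1$ and Lemma~\ref{lem:var}, condition \eqref{eq:hyp} holds with $b=G+2\|G\|_{\mathrm L^2(\pi)}$. Since $\|b\|_{\mathrm L^q(\pi)}\le8q\tau\{\varkappa\pi(V)\}^{1/q}$, the bound \eqref{eq:V1} follows from \eqref{eq:Lq}.

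For \eqref{eq:V2}, use Lemma~\ref{lem:init} with $r=p$, together with \eqref{eq:Vrate} and
\[
2^{1-1/p}\sum_{k\ge0}4^{-\lfloor k/\tau\rfloor/p}=\frac{\tau}{\sinh(p^{-1}\log2)}\le\frac{p\tau}{\log2}\le\frac32\,p\tau .
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{th:W}}
\label{sec:proofW}
Convergence in total variation may now fail, so we check \eqref{eq:hyp} by expanding the second moment. For $a\in(0,1/2]$, set $\rho_{a,k}=2\varsigma\varkappa^a4^{-a\lfloor k/\tau\rfloor}$. By \eqref{eq:geom}, $\sum_k\rho_{a,k}\le K_a:=8\varsigma\tau\varkappa^a/(3a)$.

Let $h$ be measurable with $\Lip_a(h)<\infty$. Then $|h|$ is at most a multiple of $V^a$, so $h\in\mathrm L^2(\pi)$. Hence $\Q^k|h|$ is finite at some point, and by \Aref{ass:W} it is finite everywhere. Moreover,
\begin{equation}
\label{eq:lip}
\Lip_a(\Q^kh)\le\rho_{a,k}\Lip_a(h),\qquad|h-\pi(h)|\le\Lip_a(h)\,U^a .
\end{equation}
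The first bound follows from \Aref{ass:W}, and the second from $\cost\le1$ and Jensen's inequality.

Put $\alpha=1/q\le1/4$ and assume $\Lip_\alpha(f)=1$. By \eqref{eq:lip}, $\sum_k|\Q^k\bar f|\le K_\alpha U^\alpha$. So Lemma~\ref{lem:var} applies, with $\|g\|_{\mathrm L^2(\pi)}\le K_\alpha\pi(V)^\alpha$. By the Markov property,
\[
\E_z|S_{m+1}|^2=\sum_{k=0}^m\Q^kh_{m-k}(z),\qquad h_j=\langle\bar f,\psi_j\rangle,\qquad\psi_j=\bar f+2\sum_{i=1}^j\Q^i\bar f .
\]
We have $\pi(\psi_j)=0$ and $\Lip_\alpha(\psi_j)\le2K_\alpha$. Using \eqref{eq:lip} and $U\le\pi(V)V$, we obtain
\[
|h_j(z)-h_j(z')|\le2K_\alpha\,\cost_\alpha(z,z')\{U^\alpha(z)+U^\alpha(z')\}\le4K_\alpha\pi(V)^\alpha\,\cost_{2\alpha}(z,z').
\]
Applying \eqref{eq:lip} with $a=2\alpha$ to each term $\Q^kh_{m-k}$ gives
\[
\E_z|S_{m+1}|^2-\E_\pi|S_{m+1}|^2\le4K_\alpha K_{2\alpha}\pi(V)^\alpha U^{2\alpha}(z)=2K_\alpha^2\{\varkappa\pi(V)\}^\alpha U^{2\alpha}(z).
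\]
Together with Lemma~\ref{lem:var}, this proves \eqref{eq:hyp} with $s=\sig$ and
\[
b=2K_\alpha\pi(V)^\alpha+\sqrt2\,K_\alpha\{\varkappa\pi(V)\}^{\alpha/2}U^\alpha .
\]
Since $\frac83(2+\sqrt2)<10$, we have $\|b\|_{\mathrm L^q(\pi)}\le10\,q\varsigma\tau\{\varkappa\pi(V)\}^{2/q}$. The theorem follows from \eqref{eq:Lq}.\qed

\appendix
\section{Constants}
\label{sec:constants}
We check that the stationary bounds of \cite{DMNSS} follow with the constants stated there. Each of them has three terms. The first is $60\sqrt2\,\e\sqrt{pn}\,\sig$, which exceeds our leading term. The second, of order $n^{1/4}\tau^{3/4}$, is not needed. The third is $C\,p\log_2(2p)\,\tau F$, where $F$ is given in the table and $C>10^6$ in every case. Our remainder is at most $C'p\tau F$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Result of \cite{DMNSS}&$F$&$q$&$C'$\\
\hline
Theorems 1, 2&$\|f\|_\infty$&&$272$\\
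Theorem 3&$(2\beta/\e)^\beta(p\log n)^{\beta+1}\{\varkappa\pi(V)\}^{1/p}\|f\|_{\log^\beta V}$&$2p\log n$&$1088$\\
Theorem 4&$p\,\{n\varkappa\pi(V)\}^{1/p}\|f\|_{V^{1/(2p)}}$&$2p$&$544$\\
Theorem 5&$\varsigma(2\beta/\e)^\beta(p\log n)^{\beta+1}\{\varkappa\pi(V)\}^{1/p}[f]_{\beta,\log V}$&$2p\log n$&$1360$\\
Theorem 6&$\varsigma p\,\{n\varkappa\pi(V)\}^{1/p}[f]_{1/(2p),V}$&$2p$&$680$\\
\hline
\end{tabular}
\end{center}
Here $[f]_{a,V}=\max\{\Lip_a(f),\|f\|_{V^a}\}$, and $[f]_{\beta,\log V}$ is defined in the same way with $\log V$ in place of $V$. The last four rows assume $n\ge3$, as in \cite{DMNSS}.

To obtain these rows, use $(n+1)^{1/q}\le n^{2/q}$. The right side equals $n^{1/p}$ for $q=2p$, and equals $\e^{1/p}\le2$ for $q=2p\log n$. The inequality $\log^\beta x\le(\beta q/\e)^\beta x^{1/q}$ for $x\ge1$, with the concavity of the logarithm, gives
\[
\|f\|_{V^{1/q}}\le(\beta q/\e)^\beta\|f\|_{\log^\beta V},\qquad\Lip_{1/q}(f)\le(\beta q/\e)^\beta[f]_{\beta,\log V}.
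\]
Finally, \eqref{eq:V2} implies the bounds for a general initial distribution in \cite[Theorems~3 and~4]{DMNSS}. Indeed, the numerical constant there is $32/15>3/2$, and $\|f\|_{V^{1/p}}$ is at most both $(\beta p/\e)^\beta\|f\|_{\log^\beta V}$ and $\|f\|_{V^{1/(2p)}}$.

\begin{thebibliography}{99}
\bibitem{AB} R.~Adamczak and W.~Bednorz. Exponential concentration inequalities for additive functionals of Markov chains. \emph{ESAIM Probab. Stat.} 19, 2015.
\bibitem{BDG} O.~Butkovsky, K.~Dareiotis and M.~Gerencs\'er. Strong rate of convergence of the Euler scheme for SDEs with irregular drift driven by L\'evy noise. arXiv:2204.12926.
\bibitem{DMNS} A.~Durmus, E.~Moulines, A.~Naumov and S.~Samsonov. Probability and moment inequalities for additive functionals of geometrically ergodic Markov chains. arXiv:2109.00331.
\bibitem{DMNSS} A.~Durmus, E.~Moulines, A.~Naumov, S.~Samsonov and M.~Sheshukova. Rosenthal-type inequalities for linear statistics of Markov chains. arXiv:2303.05838.
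\bibitem{FHL} P.~K.~Friz, A.~Hocquet and K.~L\^e. Rough stochastic differential equations. arXiv:2106.10340.
\bibitem{Gei} S.~Geiss. Weighted BMO and discrete time hedging within the Black--Scholes model. \emph{Probab. Theory Related Fields} 132, 2005.
\bibitem{Gol} S.~Goldstein. Maximal coupling. \emph{Z. Wahrsch. Verw. Gebiete} 46, 1979.
\bibitem{GL} M.~I.~Gordin and B.~A.~Lif\v sic. The central limit theorem for stationary Markov processes. \emph{Dokl. Akad. Nauk SSSR} 239, 1978.
\bibitem{Gri} D.~Griffeath. A maximal coupling for Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 31, 1975.
\bibitem{JN} F.~John and L.~Nirenberg. On functions of bounded mean oscillation. \emph{Comm. Pure Appl. Math.} 14, 1961.
\bibitem{Le} K.~L\^e. Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation. arXiv:2210.15736.
\bibitem{Lem} M.~Lema\'nczyk. General Bernstein-like inequality for additive functionals of Markov chains. arXiv:1811.09870.
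\bibitem{NSW} J.~Neeman, B.~Shi and R.~Ward. Concentration inequalities for sums of Markov-dependent random matrices. \emph{Inf. Inference} 13, 2024.
\bibitem{Pau} D.~Paulin. Concentration inequalities for Markov chains by Marton couplings and spectral methods. \emph{Electron. J. Probab.} 20, 2015.
\bibitem{PXZ} Y.~Peng, Y.~Xin and Z.~Zhang. Matrix probability inequalities under the spectral norm for martingales and ergodic Markov chains with applications in statistical learning. arXiv:2508.04327.
\bibitem{Pin} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1994.
\bibitem{Ros} H.~P.~Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. \emph{Israel J. Math.} 8, 1970.
\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 2006 reprint, Exercise~A.3.2.
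\end{thebibliography}

\end{document}
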